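\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cube}{\mathbb{C}_{\omega_1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\title[Compacta covered by countably tight subspaces]{On compacta covered by few countably tight subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Juh\'asz and van Mill, we prove that every infinite homogeneous $\sigma$-countably tight compactum has cardinality $\cont$. In fact, a power homogeneous compactum has cardinality at most $\cont$ whenever it is covered by $\omega_1$ countably tight subspaces. If $\cont<\aleph_{\omega_1}$, or if the space has countable $\pi$-character, then even $\cont$ subspaces may be allowed.

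We also show that $\omega_1$ and $\aleph_{\omega_1}$ are optimal here: it is consistent that $\cont=\aleph_{\omega_1}$ and a compact group of cardinality greater than $\cont$ is covered by $\omega_2$ hereditarily separable subspaces.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JvM} Juh\'asz and van Mill conjectured that an infinite homogeneous compactum has cardinality $\cont$ if it is $\sigma$-CT, that is, covered by countably many countably tight (CT) subspaces. They proved this for finite covers and for countable covers with dense members. Their starting point was de la Vega's inequality $|X|\le 2^{t(X)}$ for homogeneous compacta \cite{dlV}. Arhangel'skii, van Mill and Ridderbos \cite{AvMR} had extended that inequality to compacta that are {\em power homogeneous}, i.e.\ have a homogeneous power $X^\mu$ with $\mu\ge1$. The purpose of this paper is to prove the conjecture and to determine how many CT subspaces may be allowed in it.

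Later work on the problem kept a density assumption. Carlson \cite{C1} extended the theorem on countably many dense subspaces to power homogeneous compacta. He also introduced the {\em weak tightness} $wt(X)$. This is the least infinite $\kappa$ for which $X$ has a cover by at most $2^\kappa$ subspaces $A$ of tightness $\le\kappa$, each satisfying $X=\bigcup\{\cl B: B\in[A]^{\le 2^\kappa}\}$. Bella and Carlson \cite{BC} proved that $|X|\le 2^{wt(X)\pi\chi(X)}$ for homogeneous compacta. They asked whether power homogeneity suffices for this, and whether $\pi\chi(X)$ can be omitted; the countable case of the second question goes back to \cite{C1}. The first question is recorded as open in \cite{C2}, where the inequality is obtained for power homogeneous compacta with $wt(X)$ replaced by the {\em almost tightness}, defined in the same way with $\kappa$ in place of $2^\kappa$.

We shall need no density assumption at all. We prove that a power homogeneous compactum $X$ has cardinality at most $2^\kappa$ in each of the following cases:
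\begin{enumerate}[(1)]
\item $X$ is the union of $\kappa^+$ subspaces of tightness $\le\kappa$;
\item $X$ is the union of $2^\kappa$ such subspaces and $\pi\chi(X)\le\kappa$;
\item $X$ is the union of $2^\kappa$ such subspaces and $2^\kappa<\aleph_{\kappa^+}$.
\end{enumerate}
These are theorems \ref{tm:pichi} and \ref{tm:main}. Case (1) with $\kappa=\omega$ contains the conjecture, and (2) answers the first question of Bella and Carlson. Since singletons are CT, (3) gives a characterization: if $\cont<\aleph_{\omega_1}$, then a power homogeneous compactum has at most $\cont$ points {\em exactly when} it is covered by $\cont$ CT subspaces.

The restrictions in (1) and (3) cannot be relaxed in ZFC. In theorem \ref{tm:con} we produce a model in which $\cont=\aleph_{\omega_1}<2^{\omega_1}$ and the Cantor cube $\cube=\{0,1\}^{\omega_1}$ is the union of $\omega_2$ dense CT subspaces. Together with (3), this shows that the second question of Bella and Carlson is undecidable in ZFC.

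A compactum is a non-empty compact Hausdorff space, $\kappa$ and $\lambda$ are infinite cardinals, and a $G_\kappa$-set is an intersection of at most $\kappa$ open sets. We follow \cite{J} for cardinal functions and \cite{K} for forcing.

\section{Small $G_\kappa$-sets exist in $(\lambda,\kappa)$-tight compacta}

Let us call a space {\em $(\lambda,\kappa)$-tight} if it has a cover $\mathcal A$ such that $|\mathcal A|\le\lambda$ and $t(A)\le\kappa$ for all $A\in\mathcal A$. Whenever we use this term, {\em it is understood that $\kappa<\lambda$}. A subset of $X$ is {\em $\lambda$-small} if it lies in the closure of a member of $[X]^{\le\lambda}$. In this section we show that $(\lambda,\kappa)$-tight compacta have non-empty $\lambda$-small $G_\kappa$-sets. The two lemmas leading to this will be used again later.

The first one is a sum theorem of the kind proved by Tkachenko \cite{T} for the tightness and $\pi$-character of compacta with such covers. We claim no novelty for it and give the proof for completeness.

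\begin{lemma}\label{lm:t}
If $X$ is a $(\lambda,\kappa)$-tight compactum then $t(X)\le\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a witnessing cover and suppose that $t(X)>\lambda$. By Arhangel'skii's characterization of tightness in compacta (see \cite[3.12]{J}), there is a free sequence $\langle y_\xi:\xi<\lambda^+\rangle$ in $X$. Put
$$L_\xi=\cl{\{y_\eta:\eta<\xi\}}\quad\text{and}\quad Z=\bigcup_{\xi<\lambda^+}L_\xi .$$
The sets $L_\xi$ are strictly increasing, compact, and open in $Z$. Every subset of $Z$ of size $\le\lambda$ lies in one of them. Hence any centered family of at most $\lambda$ closed subsets of $Z$ has non-empty intersection, because its trace on some $L_\xi$ is centered.

Extend $\{Z\setminus L_\xi:\xi<\lambda^+\}$ to a maximal centered family $\mathcal F$ of closed subsets of $Z$. By the previous remark and maximality, $\mathcal F$ is closed under intersections of at most $\lambda$ members. For $A\in\mathcal A$ let $F_A$ be the closure of $A\cap Z$ in $Z$ if this closure belongs to $\mathcal F$. Otherwise let $F_A$ be a member of $\mathcal F$ disjoint from $A$. Then $F=\bigcap_{A\in\mathcal A}F_A\in\mathcal F$, and
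\begin{equation}\label{eq:pure}
F\subset\cl{A\cap Z}\quad\text{whenever } A\in\mathcal A \text{ and } A\cap F\ne\emptyset .
\end{equation}

No $L_\xi$ includes $F$, so we can choose increasing ordinals $\xi_\alpha<\lambda^+$ and points $x_\alpha\in F\cap L_{\xi_{\alpha+1}}\setminus L_{\xi_\alpha}$ for $\alpha<\kappa^+$. As $\kappa^+\le\lambda$, these points lie in a compact subset of $F$, hence they have a complete accumulation point $x\in F$. The set $O=\bigcup_{\alpha<\kappa^+}L_{\xi_\alpha}$ is open in $Z$. We have $x\notin O$, since each $L_{\xi_\alpha}$ contains at most $\kappa$ of the chosen points.

Take $A\in\mathcal A$ with $x\in A$. By \eqref{eq:pure} every $x_\alpha$ is in $\cl{A\cap O}$, and therefore so is $x$. Thus $x\in\cl B$ for some $B\in[A\cap O]^{\le\kappa}$. But $B$ lies in a single $L_{\xi_\alpha}$, which gives $x\in O$, a contradiction.
\end{proof}

Given a $(\lambda,\kappa)$-tight compactum $X$, fix a witnessing cover $\mathcal A$ and a sufficiently large regular cardinal $\theta$. An elementary submodel $M$ of $H(\theta)$ will be called {\em suitable} if $|M|=\lambda$, $\lambda+1\subset M$, and $X$, its topology and $\mathcal A$ belong to $M$. Every element of such an $M$ that has size $\le\lambda$ is a subset of $M$.

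The next lemma is the main tool of the paper. The arguments of \cite{JvM}, \cite{C1} and \cite{BC} use sets in which all members of the cover are dense at once. We look instead for a single point at which the member containing that point behaves as if it were dense.

\begin{lemma}\label{lm:key}
Let $X$ be a $(\lambda,\kappa)$-tight compactum, let $M$ be suitable, and let $\mathcal E\subset M$ be a centered family of closed subsets of $X$. Then there is $B\in[X\cap M]^{\le\kappa}$ such that $\cl B\cap\bigcap\mathcal E\ne\emptyset$.
\end{lemma}

\begin{proof}
Extend $\mathcal E$ to a family $\mathcal F$ that is maximal among the centered families of closed subsets of $X$ all of whose members belong to $M$. Then $\mathcal F$ is closed under finite intersections, and by elementarity $F\cap M\ne\emptyset$ for each $F\in\mathcal F$. So compactness yields a point
$$x\in\bigcap\{\cl{F\cap M}:F\in\mathcal F\}\subset\bigcap\mathcal F .$$
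Take $A\in\mathcal A$ with $x\in A$. Since $\mathcal A\subset M$, both $A$ and $\cl A$ belong to $M$. All members of $\mathcal F\cup\{\cl A\}$ contain $x$, hence $\cl A\in\mathcal F$ by maximality. Consequently $x$ is in the closure of $\cl A\cap M$.

If $y\in\cl A\cap M$ then, by lemma \ref{lm:t} and elementarity, there is $C\in[A]^{\le\lambda}\cap M$ with $y\in\cl C$. As $C\subset M$, we get $y\in\cl{A\cap M}$. It follows that $x\in\cl{A\cap M}$. Finally, $x\in A$ and $t(A)\le\kappa$, so $x\in\cl B$ for some $B\in[A\cap M]^{\le\kappa}$.
\end{proof}

We can now prove the result announced in the title of this section. Its prototype is due to Arhangel'skii \cite[2.2.4]{Ar}; see also \cite[Theorem 2.5]{JvM} and \cite[Theorem 3.3]{BC}.

\begin{theorem}\label{tm:small}
Every $(\lambda,\kappa)$-tight compactum $X$ has a non-empty closed $G_\kappa$-set that is $\lambda$-small.
\end{theorem}

\begin{proof}
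Suppose not. By recursion on $\alpha<\kappa^+$ we choose increasing suitable models $M_\alpha$ and decreasing non-empty closed $G_\kappa$-sets $H_\alpha$. At step $\alpha$, let $M_\alpha$ be a suitable model including $M_\beta\cup\{H_\beta\}$ for all $\beta<\alpha$. The set $H=X\cap\bigcap_{\beta<\alpha}H_\beta$ is a non-empty closed $G_\kappa$-set, so it is not $\lambda$-small. Hence the $G_\kappa$-set $H\setminus\cl{X\cap M_\alpha}$ is non-empty. By regularity it includes a non-empty closed $G_\kappa$-set $H_\alpha$.

The model $M=\bigcup_{\alpha<\kappa^+}M_\alpha$ is suitable and contains every $H_\alpha$. By lemma \ref{lm:key} there is $B\in[X\cap M]^{\le\kappa}$ whose closure meets all the $H_\alpha$. However, $B\subset M_\alpha$ for some $\alpha$, and then $\cl B\cap H_\alpha=\emptyset$.
\end{proof}

\section{A ``local to global'' covering theorem}

Pytkeev \cite{P} proved that in a compactum of tightness $\le\kappa$ every cover by $G_\kappa$-sets has a subcover of size $\le2^\kappa$. Versions for unions of dense subspaces of small tightness were given in \cite{BS} and \cite{C1}. We need to remove density from these results. To deal with power homogeneous spaces, we also need to admit $G_\lambda$-sets into the cover.

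\begin{theorem}\label{tm:cover}
Let $X$ be a $(\lambda,\kappa)$-tight compactum, where $\lambda^\kappa=\lambda$, and let $\mathcal W$ be a family of $G_\lambda$-sets in $X$. If for each $B\in[X]^{\le\kappa}$ at most $\lambda$ members of $\mathcal W$ suffice to cover $\cl B$, then at most $\lambda$ members of $\mathcal W$ suffice to cover $X$.
\end{theorem}

\begin{proof}
Since $\lambda^\kappa=\lambda$, there is a suitable $M$ with $\mathcal W\in M$ and $[M]^{\le\kappa}\subset M$. We show that $\mathcal W\cap M$ covers $X$.

Fix $z\in X$ and let $\mathcal E$ consist of the closed subsets of $X$ that belong to $M$ and contain $z$. Lemma \ref{lm:key} gives $B\in[X\cap M]^{\le\kappa}$ and $x\in\cl B\cap\bigcap\mathcal E$. As $B\in M$, some member of $[\mathcal W]^{\le\lambda}\cap M$ covers $\cl B$. So $x\in W$ for some $W\in\mathcal W\cap M$. Likewise, $W=\bigcap\mathcal U$ for a family $\mathcal U\subset M$ of open sets. If $z\notin U$ for some $U\in\mathcal U$ then $X\setminus U\in\mathcal E$, which is impossible because $x\in U$. Thus $z\in W$.
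\end{proof}

The hypothesis of the theorem will be checked by means of the following standard observation.

\begin{lemma}\label{lm:sep}
If $X$ is regular and $B\in[X]^{\le\kappa}$, then every cover of $\cl B$ by $G_\kappa$-sets has a subcover of size $\le2^\kappa$.
\end{lemma}

\begin{proof}
By regularity, $\cl B$ has a base of size $\le 2^\kappa$. The intersections of at most $\kappa$ members of this base form a base for the topology generated by the $G_\kappa$-sets of $\cl B$, and there are at most $2^\kappa$ of them.
\end{proof}

Taking $\lambda=2^\kappa$ we get the promised extension of Pytkeev's theorem.

\begin{corollary}\label{co:pyt}
In a $(2^\kappa,\kappa)$-tight compactum every cover by $G_\kappa$-sets has a subcover of size $\le2^\kappa$.
\end{corollary}

At this point the conjecture itself can be settled, along the route from Pytkeev's theorem to de la Vega's that was noticed by Arhangel'skii (see \cite{C1}). If $X$ is a homogeneous $\sigma$-CT compactum, then by theorem \ref{tm:small} it is covered by $\cont$-small $G_\delta$-sets. Hence $d(X)\le\cont$ by corollary \ref{co:pyt}. By \cite[Lemma 2.4]{JvM} some point, and so every point, has countable $\pi$-character. The inequality (R1) quoted in section \ref{s:hom} now gives $|X|\le\cont$. The next two sections are needed for the stronger statements.

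\section{Points of small $\pi$-character}

We shall use \v Sapirovskii's theorem in the following form (see \cite[3.18]{J}): if a compactum cannot be mapped continuously onto $[0,1]^{\kappa^+}$, then each of its non-empty closed subspaces $F$ has a point $x$ with $\pi\chi(x,F)\le\kappa$. To exclude such maps, we first see what lemma \ref{lm:key} says about continuous images.

\begin{lemma}\label{lm:image}
Let $K$ be a $(\lambda,\kappa)$-tight compactum and let $g$ be a continuous map of $K$ onto a compactum $Y$ with $w(Y)\le\lambda$. Then there is $S\in[Y]^{\le\lambda}$ such that
\begin{equation}\label{eq:S}
Y=\bigcup\{\cl B:B\in[S]^{\le\kappa}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be suitable for $K$ and contain $g$, the space $Y$, and a base $\mathcal B$ of $Y$ of size $\le\lambda$. Put $S=g[K\cap M]$. For $y\in Y$ the family $\{g^{-1}[\cl V]:y\in V\in\mathcal B\}\subset M$ is centered and has intersection $g^{-1}(y)$. By lemma \ref{lm:key} this fiber meets the closure of some $C\in[K\cap M]^{\le\kappa}$, and then $y\in\cl{g[C]}$.
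\end{proof}

We also need a standard counting fact.

\begin{lemma}\label{lm:count}
If $T$ is an infinite set with $|T|<\aleph_{\kappa^+}$, then there is $\mathcal C\subset[T]^{\le\kappa^+}$ with $|\mathcal C|\le|T|$ such that every member of $[T]^{\kappa^+}$ meets some member of $\mathcal C$ in $\kappa^+$ points.
\end{lemma}

\begin{proof}
We use induction on $\nu=|T|$ and assume that $T=\nu$. For $\nu\le\kappa^+$ take $\mathcal C=\{T\}$. If $\kappa^+<\nu<\aleph_{\kappa^+}$ then $\operatorname{cf}(\nu)\ne\kappa^+$. So every member of $[\nu]^{\kappa^+}$ meets some ordinal $\beta<\nu$ in $\kappa^+$ points. Hence we may take the union of the families obtained for the infinite ordinals $\beta<\nu$.
\end{proof}

Case (a) of the next theorem is again a sum theorem of Tkachenko's type \cite{T}, and for $\sigma$-CT compacta it is \cite[Lemma 2.4]{JvM}. The new point is case (b).

\begin{theorem}\label{tm:dense}
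Let $X$ be a compactum such that either
\begin{enumerate}[(a)]
\item $X$ is $(\kappa^+,\kappa)$-tight, or
\item $X$ is $(2^\kappa,\kappa)$-tight and $2^\kappa<\min\{2^{\kappa^+},\aleph_{\kappa^+}\}$.
\end{enumerate}
Then $\{x\in X:\pi\chi(x,X)\le\kappa\}$ is dense in $X$.
\end{theorem}

\begin{proof}
It suffices to show that $X$ cannot be mapped onto $[0,1]^{\kappa^+}$. Indeed, then for each non-empty open $V$ there is $x\in\cl V$ with $\pi\chi(x,\cl V)\le\kappa$. Intersecting the members of a local $\pi$-base with $V$ shows that $\pi\chi(x,X)\le\kappa$, and density follows by regularity.

Suppose that such a map exists. Put $\lambda=\kappa^+$ in case (a) and $\lambda=2^\kappa$ in case (b). Every compactum $Y$ of weight $\le\kappa^+$ is a continuous image of a closed subspace of $X$. So by lemma \ref{lm:image} it has a subset $S$ of size $\le\lambda$ satisfying \eqref{eq:S}. In each case we find a $Y$ for which this is impossible.

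\smallskip
{\bf Case (a).} Let $Y=L^{\kappa^+}$, where $L$ is the one-point compactification of a discrete space of size $\kappa^+$, and write $S=\{s_\xi:\xi<\kappa^+\}$. For $\alpha<\kappa^+$ let $y(\alpha)$ be an isolated point of $L$ outside $\{s_\xi(\alpha):\xi<\alpha\}$. Then $y\notin\cl{\{s_\xi:\xi<\alpha\}}$ for every $\alpha<\kappa^+$, contrary to \eqref{eq:S}.

\smallskip
{\bf Case (b).} The tree $T=\bigcup_{\alpha<\kappa^+}\{0,1\}^\alpha$, ordered by inclusion, has size $\lambda$. By lemma \ref{lm:count} and $2^{\kappa^+}>\lambda$, there are $C\in[T]^{\kappa^+}$ and $R\subset\{0,1\}^{\kappa^+}$ with $|R|>\lambda$ such that the chain $b_r=\{t\in C:t\subset r\}$ has size $\kappa^+$ for each $r\in R$. Let $Y$ be the set of all chains in $C$, viewed as a closed subspace of $\{0,1\}^C$.

Given $r\in R$, take $B\in[S]^{\le\kappa}$ with $b_r\in\cl B$. Every element of $b_r$ then belongs to a member of $B$, so some $b\in B$ contains $\kappa^+$ elements of $b_r$. As $b$ is a chain, $\bigcup b=r$. Therefore $|S|\ge|R|>\lambda$, a contradiction.
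\end{proof}

\section{Adding power homogeneity}\label{s:hom}

We shall use two theorems of Ridderbos about a power homogeneous Hausdorff space $X$. For the first see \cite[Theorem 3.4]{R}, and for the second see \cite[Lemma 4.1]{C1}.
\begin{itemize}
\item[(R1)] $|X|\le d(X)^{\pi\chi(X)}$.
\item[(R2)] If $\{x\in X:\pi\chi(x,X)\le\kappa\}$ is dense in $X$, then $\pi\chi(X)\le\kappa$.
\end{itemize}

The remaining difficulty is to move the set given by theorem \ref{tm:small} to other points of $X$. As explained in \cite[Section 2]{C2}, the method of \cite{AvMR} turns a $\lambda$-small $G_\kappa$-set only into $\lambda$-small $G_\lambda$-sets. We shall show that these can be chosen large enough for theorem \ref{tm:cover} to apply.

Let $X$ be a compactum and let $h$ be an autohomeomorphism of $Z=X^\mu$. Identifying $Z$ with $X\times X^{\mu\setminus\{0\}}$, we write $h(z)=(f(z),g(z))$. A set $A\subset\mu$ {\em supports $f$ at $z$} if $f(z')=f(z)$ for all $z'\in Z$ that agree with $z$ on $A$. Any larger set then supports $f$ at $z$ too. For $w\in Z$ let $r_{A,w}:Z\to Z$ be the continuous map that keeps the coordinates in $A$ and replaces the others by those of $w$. The following lemma is essentially from \cite[Section 2]{AvMR}.

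\begin{lemma}\label{lm:supp}
With the above notation:
\begin{enumerate}[(1)]
\item for each $A\subset\mu$ the set of points at which $A$ supports $f$ is closed;
\item if $\pi\chi(X)\le\kappa$, then for each $z\in Z$ some $A\in[\mu]^{\le\kappa}$ supports $f$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) equals $\bigcap_{w\in Z}\{z:f(r_{A,w}(z))=f(z)\}$, hence it is closed.

For (2), put $x=f(z)$ and define $s:X\to Z$ by $s(y)=h^{-1}(y,g(z))$. Then $f(s(y))=y$ and $s(x)=z$. Let $\mathcal V$ be a local $\pi$-base at $x$ of size $\le\kappa$. For $V\in\mathcal V$ pick $y_V\in V$. By continuity there is a finite $A_V\subset\mu$ such that $f$ maps into $V$ every point that agrees with $s(y_V)$ on $A_V$. Put $A=\bigcup_{V\in\mathcal V}A_V$.

Let $w$ agree with $z$ on $A$ and consider $\varphi=f\circ r_{A,w}\circ s$. We have $\varphi(x)=f(w)$, and $\varphi(y_V)\in V$ for all $V\in\mathcal V$. If $\varphi(x)\ne x$, then $x$ has a neighborhood $O$ with $O\cap\varphi[O]=\emptyset$. But some $V\in\mathcal V$ lies in $O$, and then $\varphi(y_V)\in O\cap\varphi[O]$. So $f(w)=x$.
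\end{proof}

\begin{lemma}\label{lm:move}
Let $\kappa\le\lambda$, and let $X$ be a power homogeneous compactum with $\pi\chi(X)\le\kappa$ that has a non-empty $\lambda$-small $G_\kappa$-set. Then for any $x\in X$ and $B\in[X]^{\le\kappa}$ there are a $G_\kappa$-set $H$ containing $x$ and a $\lambda$-small $G_\lambda$-set $W$ such that $H\cap\cl B\subset W$.
\end{lemma}

\begin{proof}
Fix a $G_\kappa$-set $G$, a point $p\in G$ and a set $D\in[X]^{\le\lambda}$ with $p\in D$ and $G\subset\cl D$. Let $Z=X^\mu$ be homogeneous and let $\mathbf p\in Z$ be the point with constant value $p$. Choose an autohomeomorphism $h=(f,g)$ of $Z$ with $f(\mathbf p)=x$. We write $r_A$ for $r_{A,\mathbf p}$.

\smallskip
{\bf Claim.} There is a $G_\lambda$-set $P$ in $Z$ such that $G^\mu\subset P$ and $f[P]$ is $\lambda$-small.
\smallskip

For $A\subset\mu$ let $D(A)$ be the set of points of $D^\mu$ that equal $p$ outside a finite subset of $A$. If $|A|\le\lambda$ then $|D(A)|\le\lambda$. By lemma \ref{lm:supp}(2) we may choose increasing sets $A_n\in[\mu]^{\le\lambda}$ for $n<\omega$ such that $A_{n+1}$ supports $f$ at every point of $D(A_n)$. Then $A=\bigcup_nA_n$ supports $f$ at every point of $D(A)=\bigcup_nD(A_n)$. By lemma \ref{lm:supp}(1) it does so at every point of $\cl{D(A)}$. Put
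$$P=\{z\in Z: z(\alpha)\in G\text{ for all }\alpha\in A\}.$$
If $z\in P$ then $r_A(z)\in\cl{D(A)}$, so $f(z)=f(r_A(z))\in\cl{f[D(A)]}$. This proves the claim.

\smallskip
Define $s:X\to Z$ by $s(y)=h^{-1}(y,g(\mathbf p))$, so that $f(s(y))=y$ and $s(x)=\mathbf p$. By lemma \ref{lm:supp} there is $C\in[\mu]^{\le\kappa}$ that supports $f$ at every point of $s[B]$, and hence at every point of $s[\cl B]$. The set
$$H=\{y\in X:s(y)(\alpha)\in G\text{ for all }\alpha\in C\}$$
is a $G_\kappa$-set containing $x$. We now define a second continuous right inverse of $f$ by
$$s'(y)=h^{-1}\big(y,\,g(r_C(s(y)))\big),$$
and put $W=(s')^{-1}[P]$. Then $W$ is a $G_\lambda$-set. It is $\lambda$-small because $W\subset f[P]$.

Finally, let $y\in H\cap\cl B$. Since $y\in\cl B$, we have $f(r_C(s(y)))=f(s(y))=y$, and therefore $s'(y)=r_C(s(y))$. Since $y\in H$, this point lies in $G^\mu\subset P$. Thus $y\in W$.
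\end{proof}

Everything is now in place for our cardinality bounds.

\begin{theorem}\label{tm:pichi}
If a power homogeneous compactum $X$ is the union of at most $\lambda$ subspaces of tightness $\le\kappa$, then $|X|\le\lambda^{\kappa\cdot\pi\chi(X)}$. In particular, $|X|\le2^{wt(X)\pi\chi(X)}$ for every power homogeneous compactum $X$.
\end{theorem}

\begin{proof}
Replacing first $\kappa$ by $\kappa\cdot\pi\chi(X)$ and then $\lambda$ by $\lambda^\kappa$, we may assume that $\pi\chi(X)\le\kappa$ and $\lambda=\lambda^\kappa\ge2^\kappa$. We have to show that $|X|\le\lambda$.

Let $\mathcal W$ be the family of all $\lambda$-small $G_\lambda$-sets in $X$, and let $B\in[X]^{\le\kappa}$. By theorem \ref{tm:small} and lemma \ref{lm:move}, $\cl B$ is covered by $G_\kappa$-sets $H$ such that $H\cap\cl B$ lies in a member of $\mathcal W$. By lemma \ref{lm:sep}, then, $\cl B$ is covered by at most $2^\kappa\le\lambda$ members of $\mathcal W$. Theorem \ref{tm:cover} shows that $X$ is the union of at most $\lambda$ sets that are $\lambda$-small. Hence $d(X)\le\lambda$, and (R1) gives $|X|\le\lambda^\kappa=\lambda$.
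\end{proof}

\begin{theorem}\label{tm:main}
Let $X$ be a power homogeneous compactum such that either
\begin{enumerate}[(a)]
\item $X$ is the union of at most $\kappa^+$ subspaces of tightness $\le\kappa$, or
\item $X$ is the union of at most $2^\kappa$ subspaces of tightness $\le\kappa$, and $2^\kappa<\aleph_{\kappa^+}$.
\end{enumerate}
Then $|X|\le2^\kappa$.
\end{theorem}

\begin{proof}
In case (a), theorem \ref{tm:dense} and (R2) give $\pi\chi(X)\le\kappa$. So $|X|\le(\kappa^+)^\kappa=2^\kappa$ by theorem \ref{tm:pichi}.

In case (b), let $\rho$ be the least cardinal with $2^\rho>2^\kappa$. Then $\kappa<\rho\le2^\kappa<\aleph_{\kappa^+}$. If $\rho$ were a limit cardinal, we would have $\operatorname{cf}(\rho)\le\kappa$ and so $2^\rho=(2^{<\rho})^{\operatorname{cf}(\rho)}=2^\kappa$. Hence $\rho=\nu^+$ for some $\nu\ge\kappa$, and
$$2^\kappa=2^\nu<\min\{2^{\nu^+},\aleph_{\nu^+}\}.$$
As $X$ is $(2^\nu,\nu)$-tight, theorem \ref{tm:dense} and (R2) give $\pi\chi(X)\le\nu$. By theorem \ref{tm:pichi} we conclude that $|X|\le2^\nu=2^\kappa$.
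\end{proof}

An infinite homogeneous compactum has no isolated points, so it has at least $\cont$ points. Thus we obtain the following strong form of the conjecture.

\begin{corollary}\label{co:conj}
An infinite homogeneous compactum that is the union of at most $\omega_1$ CT subspaces has cardinality $\cont$.
\end{corollary}

If $\cont<2^{\omega_1}$, it follows by the \v Cech--Posp\'\i\v sil theorem that all these spaces are first countable, a consequence anticipated for $\sigma$-CT spaces in \cite{JvM}. Our results do not decide the other problem raised there, whether consistently some homogeneous $\sigma$-CT compactum fails to be CT.

\section{Covering the Cantor cube}

In this section we show that, for $\kappa=\omega$, both parts of theorem \ref{tm:main} are sharp. The cover of $\cube$ will come from Cohen reals and from a partition prepared in the ground model.

We identify functions with their graphs. Let us call a family $E$ of functions from $\omega_1$ to $\lambda$ {\em thin} if it has the following property. Whenever $e_\alpha\in E$ and $F_\alpha\in[\omega_1\times\lambda]^{<\omega}$ satisfy $F_\alpha\cap e_\alpha=\emptyset$ for all $\alpha<\omega_1$, there are $\beta<\alpha<\omega_1$ with $F_\alpha\cap e_\beta=\emptyset$. Subfamilies of thin families are thin.

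\begin{lemma}\label{lm:thin}
Assume GCH. For every $\lambda$, the set of all functions from $\omega_1$ to $\lambda$ is the union of at most $\omega_4$ thin families.
\end{lemma}

\begin{proof}
For each ultrafilter $\mathcal U$ on $\omega_1$, principal or not, choose a representative from every class of functions equal modulo $\mathcal U$. Let $e^{\mathcal U}$ denote the representative of the class of $e$. The {\em color} of $e$ is the map
$$\mathcal U\mapsto\{\gamma<\omega_1:e(\gamma)=e^{\mathcal U}(\gamma)\}\in\mathcal U .$$
There are at most $\omega_2^{\omega_3}=\omega_4$ colors. We show that the functions of any one color form a thin family.

Suppose that $\langle e_\alpha,F_\alpha:\alpha<\omega_1\rangle$ is a counterexample, so $F_\alpha$ misses $e_\alpha$ and meets $e_\beta$ for all $\beta<\alpha$. Passing to a subsequence, we may assume that $F_\alpha=\{(\gamma^j_\alpha,v^j_\alpha):j<k\}$ for a fixed $k<\omega$. Let $\mathcal V$ be a uniform ultrafilter on $\omega_1$. For each $\beta$ there is $j(\beta)<k$ such that
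$$I_\beta=\{\alpha:e_\beta(\gamma^{j(\beta)}_\alpha)=v^{j(\beta)}_\alpha\}\in\mathcal V .$$
Fix $j$ for which $S=\{\beta:j(\beta)=j\}\in\mathcal V$, and let $\mathcal U$ be the image of $\mathcal V$ under the map $\alpha\mapsto\gamma^j_\alpha$.

If $\beta,\beta'\in S$, then $e_\beta$ and $e_{\beta'}$ agree at $\gamma_\alpha^j$ for all $\alpha\in I_\beta\cap I_{\beta'}$. So they are equal modulo $\mathcal U$ and have the same representative. Since they also have the same color, there is a single $\Gamma\in\mathcal U$ on which all the functions $e_\beta$ with $\beta\in S$ agree. Now fix $\beta\in S$ and choose $\alpha\in S\cap I_\beta$ with $\gamma^j_\alpha\in\Gamma$. Then $e_\alpha(\gamma^j_\alpha)=e_\beta(\gamma^j_\alpha)=v^j_\alpha$, contradicting $F_\alpha\cap e_\alpha=\emptyset$.
\end{proof}

\begin{theorem}\label{tm:con}
If ZFC is consistent, then it is consistent that $\cont=\aleph_{\omega_1}<2^{\omega_1}$ and $\cube$ is the union of $\omega_2$ dense hereditarily separable subspaces.
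\end{theorem}

\begin{proof}
Start with a model $V$ of GCH and put $\lambda=\aleph_{\omega_1}$. By lemma \ref{lm:thin}, the set of injections from $\omega_1$ to $\lambda$ is the union of a collection $\mathcal E$ of at most $\omega_4$ thin families.

Let $V_1$ be obtained by collapsing $\omega_4$ to $\omega_2$ with conditions of size $\le\omega_1$. This forcing has size $\omega_4$ and adds no $\omega_1$-sequences of elements of $V$. So in $V_1$ the members of $\mathcal E$ are still thin and still cover the injections. Moreover, in $V_1$ we have $|\mathcal E|\le\omega_2=2^{\omega_1}$ and $\lambda^\omega=\lambda=\aleph_{\omega_1}$.

Now force over $V_1$ with $\Fn(\lambda,2)$, and let $g:\lambda\to2$ be the generic function. Cardinals are preserved and $\cont=\lambda$ in $V_1[g]$. Hence $2^{\omega_1}=\cont^{\omega_1}>\cont$ there, by K\"onig's theorem.

For an injection $e:\omega_1\to\lambda$ in $V_1$, the function $g\circ e$ is $\Fn(\omega_1,2)$-generic over $V_1$. Let $\mathcal N$ be the set, computed in $V_1$, of nice $\Fn(\omega_1,2)$-names for subsets of $\omega_1$. We regard them as names for points of $\cube$, and note that $|\mathcal N|=\omega_2$. For $\tau\in\mathcal N$ and $E\in\mathcal E$ put
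$$Y(\tau,E)=\{\tau[g\circ e]:e\in E\},$$
where $\tau[g\circ e]$ is the value of $\tau$ under $g\circ e$. By the countable chain condition, every point of $\cube$ has a nice name that involves at most $\omega_1$ coordinates. So the sets $Y(\tau,E)$, of which there are at most $\omega_2$, cover $\cube$.

\smallskip
{\bf Claim.} Each $Y(\tau,E)$ is hereditarily separable.
\smallskip

Otherwise it contains a left separated sequence of length $\omega_1$. Thus there are names $\dot y_\alpha$ and $\dot\varepsilon_\alpha$ for $\alpha<\omega_1$, and a condition $p$ forcing that $\dot y_\alpha\in Y(\tau,E)$, that $\dot\varepsilon_\alpha$ is a finite subfunction of $\dot y_\alpha$, and that
\begin{equation}\label{eq:left}
\dot\varepsilon_\alpha\not\subset\dot y_\beta\quad\text{for all }\beta<\alpha .
\end{equation}
Working in $V_1$, choose for each $\alpha$ a condition $p_\alpha\le p$, together with $e_\alpha\in E$ and $\varepsilon_\alpha\in\Fn(\omega_1,2)$, such that $p_\alpha$ forces $\dot y_\alpha=\tau[\dot g\circ e_\alpha]$ and $\dot\varepsilon_\alpha=\varepsilon_\alpha$. Put $q_\alpha=p_\alpha\circ e_\alpha\in\Fn(\omega_1,2)$. Then
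\begin{equation}\label{eq:q}
q_\alpha\Vdash\varepsilon_\alpha\subset\tau .
\end{equation}
Indeed, if some $q\le q_\alpha$ forced the opposite, then $p_\alpha\cup(q\circ e_\alpha^{-1})$ would be an extension of $p_\alpha$ forcing $\varepsilon_\alpha\not\subset\dot y_\alpha$.

Applying the $\Delta$-system lemma twice and passing to a subsequence, we may assume that the $p_\alpha$ are pairwise compatible and that so are the $q_\alpha$. The finite set
$$F_\alpha=\{(\gamma,v)\in\dom q_\alpha\times\dom p_\alpha: q_\alpha(\gamma)\ne p_\alpha(v)\}$$
misses $e_\alpha$, by the definition of $q_\alpha$. As $E$ is thin, there are $\beta<\alpha$ with $F_\alpha\cap e_\beta=\emptyset$. This says that $q_\alpha\circ e_\beta^{-1}$ is compatible with $p_\alpha$. It is compatible with $p_\beta$ as well, because $q_\alpha$ is compatible with $q_\beta=p_\beta\circ e_\beta$. Therefore
$$p_\alpha\cup p_\beta\cup(q_\alpha\circ e_\beta^{-1})$$
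is a condition. It forces $q_\alpha\subset\dot g\circ e_\beta$, so by \eqref{eq:q} it forces $\dot\varepsilon_\alpha\subset\dot y_\beta$. This contradicts \eqref{eq:left} and proves the claim.

\smallskip
To finish, add a fixed countable dense subset of $\cube$ to each $Y(\tau,E)$. This preserves hereditary separability.
\end{proof}

Hereditarily separable spaces are CT, and $\cube$ is a compact group. So $\omega_1$ cannot be replaced by $\omega_2$ in corollary \ref{co:conj}, and the inequality $\cont<\aleph_{\omega_1}$ in theorem \ref{tm:main}(b) cannot be weakened to $\cont\le\aleph_{\omega_1}$. We also obtain the answer to the second question of Bella and Carlson.

\begin{corollary}
The statement that $|X|\le2^{wt(X)}$ for every homogeneous compactum $X$ is independent of ZFC. The same is true for power homogeneous compacta.
\end{corollary}

\begin{proof}
Under GCH both statements follow from theorem \ref{tm:main}(b). In the model of theorem \ref{tm:con}, the cube $\cube$ is covered by $\omega_2\le\cont$ CT subspaces, each of which includes a countable dense subset of the cube. Hence $wt(\cube)=\omega$ there, while $|\cube|>\cont$.
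\end{proof}

\end{document}
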